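\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\QE}{\Psi^\ast}
\newcommand{\Peq}{\Psi^{\rm eq}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Canonical Distribution Functions in Polymer Dynamics:
The Exact Rate of Convergence for Finitely Extensible Dumbbells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The maximum entropy closure of the kinetic equation for finitely extensible dumbbells is proved to converge geometrically in the degree of the retained moments. The estimate controls the pointwise relative error of the distribution function and the error of the stress. It holds for every constant velocity gradient, uniformly in the initial distribution, and uniformly in time after an arbitrarily short initial period. For the FENE spring the rate is found exactly. The ratio of the kinetic solution to the equilibrium distribution is an entire function, and its complex zeros determine the rate. Such zeros are present at all positive times, except in one explicit stationary case. The dynamic variance, measured in a weighted mean square over a short time window, is shown to decay at the same rate as the error.
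\end{abstract}

\maketitle

\section{Introduction}

This paper determines how fast constitutive equations obtained from the maximum entropy principle approach the underlying kinetic model as more moments are retained. For finitely extensible dumbbells in a steady homogeneous flow, the error is shown to decay geometrically. The rate is expressed through the complex zeros of the exact distribution function, and it can also be read off from the closed equations.

Ilg, Karlin and \"Ottinger \cite{IKO} introduced canonical distribution functions as a closure for kinetic models of dilute polymer solutions. They proposed the dynamic variance of Ref.~\cite{GK} as a measure of accuracy. For a one--dimensional dumbbell, they observed numerically that the closure improves quickly when one, two and three even moments are kept. They gave no proofs, and they asked whether the observation persists in three dimensions and in non--potential flows. The closure has since been studied for its dissipation, accuracy and cost, mostly at the level of second moments \cite{WLZ,HCDL,SLL,FSY}. Its interpretation as a projection is developed in \cite{BP} and, for Gaussian families, in \cite{LLW}.

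Rigorous convergence results exist in related settings. The static problem, in which the exact moments are given, was treated by Barron and Sheu \cite{BS}. Leli\`evre, Samaey and Zieli\'nski \cite{LSZ} proved convergence of a micro--macro scheme with relative entropy matching on the torus or the whole space. The closest result known to us is due to Bal, Ma, Zhang and Zhang \cite{BMZZ}. It covers a class of closures that includes the maximum entropy closure, and gives algebraic rates on finite time intervals. It concerns diffusions on the torus with smooth coefficients and smooth positive initial densities.

A finitely extensible spring falls outside these results. The force is singular, the density vanishes at full extension, and even the start--up of flow from equilibrium creates an initial boundary layer. In the present work, we obtain a geometric rate for such springs, for all initial densities and uniformly in time, and we identify the rate. The estimate applies in every dimension and to non--potential flows. Chains of more than two beads and hydrodynamic interaction are not treated.

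The model and some facts about polynomials are collected in Sec.~\ref{model}. The closure is defined and the results are stated in Sec.~\ref{closure}. Analyticity and positivity of the kinetic solution are established in Sec.~\ref{analytic}, and the error is estimated in Sec.~\ref{accuracy}. Two spring laws are worked out in Sec.~\ref{illustration}. Section~\ref{end} contains the conclusions.

\section{Kinetic Model of Finitely Extensible Dumbbells}
\label{model}

\subsection{Kinetic Equation}

We choose units in which the maximum extension and the diffusion constant of the connector vector $x$ equal one. Then $x$ lies in the unit ball $B\subset\mathbb{R}^d$, $d\ge1$, and the distribution function obeys
\begin{equation}\label{FP}
\partial_t\Psi=J(\Psi)=\nabla\cdot(\nabla\Psi+\Psi\nabla U-\kappa x\,\Psi),
\end{equation}
with zero flux through $\partial B$. The velocity gradient $\kappa$ is any constant real matrix, and $\Psi(0)=\Psi_0$ is any probability density. The equilibrium distribution is $\Peq\propto e^{-U}$. In units of $n_{\rm p}k_{\rm B}T$, the polymer stress is $\tau^{\rm p}=\mathbf{1}-\int\Psi\,x\otimes\nabla U$. All integrals are over $B$ unless limits are shown.

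For $R>1$, let $E_R$ be the set of $z\in\mathbb{C}^d$ such that, for every real unit vector $\theta$, the number $\theta\cdot z$ lies inside the ellipse with foci $\pm1$ and sum of semi--axes $R$. These sets are open and convex, and they shrink to $\bar B$ as $R\downarrow1$. We put $E_\infty=\mathbb{C}^d$. The potential is assumed to have the form
\begin{equation}\label{U}
U=-k\ln\rho+W,\qquad \rho=1-|x|^2,\qquad k>0,
\end{equation}
where $W$ is real on $B$ and holomorphic in $E_{R_0}$ for some $1<R_0\le\infty$. Warner's FENE spring with extensibility parameter $b$ has $k=b/2$, $W=0$ and $R_0=\infty$.

Let $\mu=\rho^k/\int\rho^k$. The scalar product and norm of $L^2(\mu)$ are written $(\cdot,\cdot)$ and $\|\cdot\|$. Let $V$ be the completion of the polynomials in the norm $\|g\|_V^2=\|g\|^2+\|\nabla g\|^2$. Define
\[
L=A+a\cdot\nabla,\qquad A=\nabla^2-\frac{2k}{\rho}\,x\cdot\nabla,\qquad a=\kappa x-\nabla W.
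\]
If $\varphi$ and $\Psi/\mu$ are smooth on $\bar B$, then $\int\varphi J(\Psi)=\int\Psi L\varphi$, because the flux vanishes on $\partial B$.

As an operator in $L^2(\mu)$, $L$ is given by the form $(Lg,\varphi)=-(\nabla g,\nabla\varphi)+(a\cdot\nabla g,\varphi)$ on $V$. Its adjoint is $L^\dagger$. By the standard theory of forms \cite{Ouh}, both operators generate analytic semigroups that preserve positivity, and $e^{sL}1=1$. Hence $e^{sL}$ contracts the maximum norm, and $e^{sL^\dagger}$ extends to $L^1(\mu)$ and conserves mass. The solution of Eq.~(\ref{FP}) is $\Psi=\mu f$ with $f(t)=e^{tL^\dagger}f(0)$. For $\cL\in\{L,L^\dagger\}$, $j\ge0$ and $0<s\le1$, we have the usual bounds
\begin{equation}\label{semi}
\|\cL^je^{s\cL}g\|_V\le\left(\frac{C(j+1)}{s}\right)^{j+1}\|g\|,\qquad
\|e^{sL}g-g\|\le C\sqrt s\,\|g\|_V .
\end{equation}
The letters $c$ and $C$ denote positive constants. They may depend on the model and on the radii and the lower time limit in use. Unless stated otherwise, they do not depend on $\Psi_0$, on $t$, or on the degree $n$ of the closure.

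\subsection{Polynomial Approximation on the Ball}

Let $P_m$ be the polynomials of degree at most $m$, with $P_m=\{0\}$ for $m<0$. Let $\Pi_m$ be the orthogonal projection onto $P_m$ in $L^2(\mu)$. The orthogonal polynomials of degree $m$ are eigenfunctions of $-\mu^{-1}\nabla\cdot[\mu(\mathbf{1}-x\otimes x)\nabla]$ with eigenvalue $m(m+d+2k)$ \cite{DX}. Therefore
\begin{equation}\label{jackson}
\|g-\Pi_{m-1}g\|\le m^{-1}\|\nabla g\|,\qquad m\ge1.
\end{equation}
For $q\in P_m$, Markov's inequality on the ball reads $\|\nabla q\|_\infty\le m^2\|q\|_\infty$ \cite{Kel}. Thus $|q|\ge\|q\|_\infty/2$ within distance $1/(2m^2)$ of a maximum point. With $\gamma=d+k$ and $m\ge1$, it follows that
\begin{equation}\label{nik}
\mu\{|q|\ge\|q\|_\infty/2\}\ge c\,m^{-2\gamma},\qquad \|q\|_\infty\le Cm^\gamma\|q\|.
\end{equation}

Put $\sigma=1/(2\gamma)$ and $p=2/(1-\sigma)$. Interpolation gives $\|q\|_{L^p(\mu)}\le Cm^{1/2}\|q\|$. Applying this to $(\Pi_{2^{j+1}}-\Pi_{2^j})g$, and summing with the help of Eq.~(\ref{jackson}), yields $\|g\|_{L^p(\mu)}\le C\|g\|_V$. H\"older's inequality then gives
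\begin{equation}\label{moser}
\int|g|^{2+2\sigma}\mu\le C\|g\|^{2\sigma}\|g\|_V^2,\qquad
\int|g|^{2+\sigma}\mu\le C\|g\|^{1+\sigma}\|g\|_V .
\end{equation}

By Lundin's formula \cite{Lun}, the $E_R$ are the sublevel sets of the extremal function of $\bar B$. The Bernstein--Walsh--Siciak theorem \cite{Sic} therefore takes the following form. First, $\sup_{E_R}|q|\le R^m\|q\|_\infty$ for $q\in P_m$. Second, a function holomorphic in $E_{R'}$ has uniform distance $O(R^{-m})$ from $P_m$ on $\bar B$, for every $R<R'$. Combine these statements with Eq.~(\ref{nik}), Markov's inequality and the series $\sum_m(\Pi_m-\Pi_{m-1})g$. For $1<R<R'$, we obtain two consequences.

(A) If $g$ is holomorphic in $E_{R'}$, then $\|g-\Pi_mg\|_{C^2(\bar B)}\le CR^{-m}\sup_{E_{R'}}|g|$. The constant is independent of $g$ by the uniform boundedness principle.

(B) If $\|g-\Pi_mg\|\le K R'^{-m}$ for all $m\ge-1$, then $g$ extends holomorphically to $E_R$, and $|g|\le CK$ there.

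\section{Canonical Distribution Functions and Their Convergence}
\label{closure}

\subsection{Macroscopic Dynamics}

The macroscopic variables are all moments of degree at most $n$, where $n\ge2$. The canonical distribution functions are $\QE=\Peq e^u$ with $u\in P_n$. The coefficients of $u$ are the Lagrange multipliers. The closure of Ref.~\cite{IKO} is
\begin{equation}\label{QE}
\frac{d}{dt}\int q\,\QE=\int\QE Lq,\qquad \int q\,\QE(0)=\int q\,\Psi_0\qquad\text{for all }q\in P_n.
\end{equation}
Its stress $\tau^{{\rm p}\ast}$ is obtained by evaluating $\tau^{\rm p}$ on $\QE$. Its dynamic variance is $\Delta=J(\QE)-\partial_t\QE$. By Eq.~(\ref{QE}), $\int q\Delta=0$ for $q\in P_n$.

\begin{lemma}\label{exist}
Equation (\ref{QE}) has a unique solution for all $t\ge0$, and
\begin{equation}\label{apriori}
\int\QE u\le C(1+1/t),\qquad \int_t^{t+1}dt'\int\frac{\QE}{\rho}\le C.
\end{equation}
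\end{lemma}

\begin{proof}
Consider a sequence in $P_n$ that is unbounded modulo constants. Along a subsequence it has the form $\lambda_jv_j+{\rm const}$, where $\lambda_j\to\infty$ and $v_j$ tends to a nonconstant polynomial $v$. The maximum set of $v$ on $\bar B$ has measure zero. Hence $\int v\Psi_0<\max v$, and $\ln\int\Peq e^u-\int u\Psi_0$ tends to infinity along the subsequence. This function of $u$ is therefore coercive and strictly convex modulo constants. Its normalized minimizer is the unique initial state. Moreover, the canonical distributions of the subsequence concentrate on that null set, so their relative entropy $H_0=\int\QE u$ diverges. A bound on $H_0$ thus bounds the multipliers.

The covariance matrix of the nonconstant monomials is positive definite, and $\mu/\rho$ is integrable. Equation (\ref{QE}) is therefore a smooth differential equation for the multipliers. With $I_0=\int\QE|\nabla u|^2$, it gives
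\[
\dot H_0=\int\QE Lu=-I_0+\int\QE\,\kappa x\cdot\nabla u\le-I_0/2+C.
\]
Equation (\ref{moser}) for $g=e^{u/2}$ gives $H_0\le C(1+I_0)^{1/2}$. Hence $\dot H_0\le C-cH_0^2$. This proves global existence and the first bound. For the second, integrate Eq.~(\ref{QE}) in time with $q=|x|^2$, for which $Lq=2d+4k+2a\cdot x-4k/\rho$.
\end{proof}

\subsection{Rate of Convergence}

We measure the error by
\[
\ell=\ln\frac{\QE}{\Psi},\qquad H=\int\QE\ell,
\]
with the dependence on $n$ understood. The variance is measured by
\[
D_n(t,\delta)=\sup_{t-\delta\le t'\le t}\left(\int\frac{\Delta(t')^2}{\QE(t')}\right)^{1/2},
\]
which is finite for $k>1$ and is computed from the closure alone.

In Sec.~\ref{analytic} we show that, for $t>0$, the ratio $\Psi(t)/\Peq$ is holomorphic in $E_{R_0}$ and positive on $\bar B$. We can therefore define
\begin{equation}\label{Rt}
R(t)=\sup\{R\in(1,R_0]:\ \Psi(t)/\Peq\text{ has no zero in }E_R\}.
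\end{equation}

\begin{theorem}\label{main}
Let $U$ satisfy Eq.~(\ref{U}) and let $\kappa$ be arbitrary.

(a) For every $t_0>0$ there are $R_\ast>1$ and $n_0$ such that, for all $\Psi_0$, all $t\ge t_0$ and all $n\ge n_0$,
\[
\|\ell(t)\|_\infty+|\tau^{{\rm p}\ast}(t)-\tau^{\rm p}(t)|\le R_\ast^{-n}.
\]

(b) For every $\Psi_0$ and every $t>0$,
\[
\limsup_{n\to\infty}H(t)^{1/(2n)}\le\limsup_{n\to\infty}\|\ell(t)\|_\infty^{1/n}\le\frac1{R(t)}.
\]
Both inequalities are equalities if $R(t)<R_0$.

(c) Let $k>1$. For $0<\delta<t_0$ and $1<R<R_0$ there is $n_0$ such that, for all $\Psi_0$, all $t\ge t_0$ and all $n\ge n_0$,
\begin{equation}\label{apost}
H(t)^{1/2}\le D_n(t,\delta)+R^{-n}.
\end{equation}
Furthermore, $\lim_{\delta\downarrow0}\limsup_{n\to\infty}D_n(t,\delta)^{1/n}\le1/R(t)$ for every $t>0$, with equality if $R(t)<R_0$.
\end{theorem}

For the FENE spring, the condition for equality holds in all but one case.

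\begin{theorem}\label{fene}
Let $W=0$. If $\kappa\kappa^{\rm T}=\kappa^{\rm T}\kappa$ and $\Psi_0\propto\rho^ke^{x\cdot\kappa x/2}$, then $\Psi$ is stationary and every closure with $n\ge2$ is exact. In all other cases $1<R(t)<\infty$ for every $t>0$, and
\[
\limsup_{n\to\infty}\|\ln(\QE(t)/\Psi(t))\|_\infty^{1/n}=1/R(t)\in(0,1).
\]
\end{theorem}

The number $1/R(t)$ is then the rate of best polynomial approximation of $\ln(\Psi(t)/\Peq)$. On the exponential scale, the closure is as accurate as the best canonical distribution fitted to the exact solution at time $t$. The errors made at earlier times do not affect the rate.

\section{Analytic Structure of the Kinetic Solution}
\label{analytic}

\subsection{Holomorphic Extension}

We deduce analyticity from the bounds (\ref{semi}) on powers of the operator, in the spirit of the theorems on elliptic iterates \cite{BG}. The singular boundary is handled by projecting with the weight $\rho^{k-1}$. The relation of this projection to differentiation is known \cite{PX}, and we rederive the part that is needed.

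\begin{lemma}\label{holo}
Let $1<R<R_0$ and $\cL\in\{L,L^\dagger\}$. For $g\in L^2(\mu)$ and $0<s\le1$, the function $e^{s\cL}g$ is holomorphic in $E_R$, and
\[
\sup_{E_R}\left(|e^{s\cL}g|+|\partial_se^{s\cL}g|\right)\le e^{C/s}\|g\|.
\]
\end{lemma}

\begin{proof}
Let $\nu_m(g)$ be the distance in $V$ from $g$ to $P_m$. We first derive a recursion for $\nu_m(g)$ when $g$ is in the domain of $\cL$ and $\cL g\in V$.

Integration of $\nabla\cdot(\rho^kg^2x)$ shows that $\int\rho^{k-1}g^2\le C\|g\|_V^2$. For $m\ge2$, let $r$ be $g$ minus its orthogonal projection onto $P_m$ with the weight $\rho^{k-1}$. Since $\rho P_{m-2}\subset P_m$, we have $r\perp P_{m-2}$ in $L^2(\mu)$. For a vector field $Y$ with components in $P_{m-1}$,
\[
\int\rho^k\,Y\cdot\nabla r=-\int\rho^{k-1}r\,(\rho\nabla\cdot Y-2k\,x\cdot Y)=0.
\]
Hence $\nabla r\perp P_{m-1}^d$ in $L^2(\mu)$. Equation (\ref{jackson}) gives $\|r\|\le\|\nabla r\|/(m-1)$, so $\nu_m(g)\le\sqrt2\|\nabla r\|$. Also,
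\[
\|\nabla r\|^2=(\nabla g,\nabla r)=-(\cL g,r)+X,
\]
where $X=(a\cdot\nabla g,r)$ for $L$ and $X=(ga,\nabla r)$ for $L^\dagger$.

Using $r\perp P_{m-2}$ and Eq.~(\ref{jackson}) twice, we find
\[
|(\cL g,r)|\le(m-1)^{-2}\nu_{m-2}(\cL g)\|\nabla r\|.
\]
To estimate $X$, write $a=\sum_{j\ge0}a_j$ with $a_j=(\Pi_j-\Pi_{j-1})a$. In the term containing $a_j$, the two orthogonality relations allow us to subtract any element of $P_{m-1-j}$ from $g$. This term is therefore bounded by $\|a_j\|_\infty\nu_{m-1-j}(g)\|\nabla r\|$ times a factor. The factor is $1/(m-1)$ for $L$. For $L^\dagger$ it is $1/\max(m-j,1)\le(j+1)/m$. In both cases,
\begin{equation}\label{rec}
\nu_m(g)\le\frac Cm\sum_{j\ge0}(j+1)\|a_j\|_\infty\,\nu_{m-1-j}(g)+\frac C{m^2}\,\nu_{m-2}(\cL g).
\end{equation}

Fix $N$ and put $[g]=\sup_{m\le N}R^m\nu_m(g)$, so that $[g]\le R^N\|g\|_V$. By (A), $\sum_j(j+1)\|a_j\|_\infty R^j$ is finite. Equation (\ref{rec}) therefore gives
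\[
R^m\nu_m(g)\le\frac Cm[g]+\frac C{m^2}[\cL g],\qquad 2\le m\le N.
\]
Let $M\ge M_0=\max(2,2C)$. Distinguishing whether the supremum in $[g]$ is attained below $M$ or not, we obtain
\begin{equation}\label{step}
[g]\le R^M\|g\|_V+C_1M^{-2}[\cL g],
\end{equation}
with constants independent of $N$.

Now let $g\in L^2(\mu)$. Apply Eq.~(\ref{step}) successively to $g_j=\cL^je^{s\cL}g$, with $M_j=\alpha\sqrt{(j+1)/s}$ and a large constant $\alpha\ge M_0$. By Eq.~(\ref{semi}) and $(j+1)^{j+1}/j!\le(2e)^{j+1}$,
\[
\|g_j\|_V\prod_{i<j}\frac{C_1}{M_i^2}\le\frac Cs\left(\frac C{\alpha^2}\right)^j\|g\|\le\frac Cs\,e^{-2j}\|g\|.
\]
The remainder of the iteration therefore tends to zero. Since $R^{M_j}\le\exp[j+1+(\alpha\ln R)^2/(4s)]$, summation gives $[e^{s\cL}g]\le e^{C/s}\|g\|$, uniformly in $N$. As $R<R_0$ was arbitrary, (B) proves the bound for $e^{s\cL}g$. The bound for the derivative follows from $\partial_se^{s\cL}g=e^{s\cL/2}\cL e^{s\cL/2}g$.
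\end{proof}

\subsection{Positivity}

Suppose first that $f(0)\in L^2(\mu)$. Then $\frac d{dt}\|f\|^2\le-\|\nabla f\|^2+C\|f\|^2$. As $f\ge0$ has unit mass, Eqs.~(\ref{jackson}) and (\ref{nik}) give $\|f\|\le Cm^\gamma+\|\nabla f\|/m$ for every $m\ge1$. Thus $\|\nabla f\|\ge c\|f\|^{1+1/\gamma}$ whenever $\|f\|$ is large. As in Nash's argument, the differential inequality now yields
\begin{equation}\label{L2}
\|f(t)\|\le C(t_1)\qquad\text{for }t\ge t_1>0,
\end{equation}
independently of $f(0)$. By approximation in $L^1$, this holds for all initial densities.

By Lemma~\ref{holo}, $f$ is smooth in time and holomorphic in $E_{R_0}$ for $t>0$. It solves
\[
\partial_tf=Af-\nabla\cdot(af)+\frac{2k}\rho(a\cdot x)f.
\]
Multiplying by $\rho$ and letting $\rho\to0$, we obtain
\begin{equation}\label{robin}
x\cdot\nabla f=(a\cdot x)f\quad\text{on }\partial B.
\end{equation}
Put $\chi=-\frac12\rho\,a\cdot x$. Then $(a-\nabla\chi)\cdot x/\rho$ is smooth on $\bar B$. An integration by parts in the form defining $L^\dagger$ gives
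\begin{equation}\label{conj}
e^{-\chi}L^\dagger e^\chi=A+\beta\cdot\nabla+\beta_0
\end{equation}
on the domain of $A$. Here $\beta=2\nabla\chi-a$ and
\[
\beta_0=\nabla^2\chi+|\nabla\chi|^2-a\cdot\nabla\chi-\nabla\cdot a+2k(a-\nabla\chi)\cdot x/\rho
\]
are smooth on $\bar B$.

\begin{lemma}\label{pos}
For every $t_1>0$ there is $R_1>1$ such that the following holds for all $\Psi_0$ and all $t\ge t_1$. One has $c\le f\le C$ on $\bar B$, and $w=\ln(\Psi/\Peq)$ and $\partial_tw$ are holomorphic and bounded by $C$ in $E_{R_1}$. Moreover, there is $\lambda>0$ such that ${\rm osc}(e^{sL}g)\le Ce^{-\lambda s}{\rm osc}(g)$ for all bounded $g$ and all $s\ge0$.
\end{lemma}

\begin{proof}
For a large constant $C$, the function $Z=e^{Ct-\chi}f$ satisfies $\partial_tZ\ge(A+\beta\cdot\nabla)Z$, and $x\cdot\nabla Z=0$ on $\partial B$. By the strong maximum principle, $Z>0$ in $B$ for $t>0$.

Fix $t_2>0$. On the layer $\rho\le\delta$, $t_2/2\le t\le t_2$, consider the barrier
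\[
h=\rho-\delta+4\delta(t-t_2/2)/t_2.
\]
Since $A\rho=-2d+4k|x|^2/\rho$, we have $\partial_th<(A+\beta\cdot\nabla)h$ if $\delta$ is small. For small $\eps>0$, the function $Z-\eps h$ is nonnegative at $t=t_2/2$ and at $\rho=\delta$. It cannot have a negative minimum where $0<\rho<\delta$, because it is a strict supersolution. It cannot have one on $\partial B$, where its outward derivative is $2\eps>0$. Thus $Z(t_2)\ge\eps\delta$ on $\partial B$, and $f(t_2)>0$ on $\bar B$.

Take $t_1\le1$. By Eq.~(\ref{L2}), every $f(t)$ with $t\ge t_1$ lies in the image under $e^{t_1L^\dagger/2}$ of the set $\{g\ge0,\ (g,1)=1,\ \|g\|\le C\}$. This set is weakly compact, and the operator is compact from $L^2(\mu)$ to $C(\bar B)$ by Lemma~\ref{holo}. The image is a compact set of strictly positive functions, so $c\le f\le C$. The uniform bounds of Lemma~\ref{holo} and Cauchy's estimate then give ${\rm Re}\,f\ge c/2$ in some fixed $E_{R_1}$ with $R_1<R_0$. This proves the statements about $w$.

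Finally, $f(1)\ge c$ for every initial density. By duality, ${\rm osc}(e^Lg)\le(1-c)\,{\rm osc}(g)$, and iteration gives the last statement.
\end{proof}

\subsection{Lower Bound on the Decay}

The next estimate is the classical logarithmic convexity argument \cite{AN,BT}, applied to Eq.~(\ref{conj}).

\begin{lemma}\label{logc}
For $0\ne\zeta\in V$ and $0<s\le1$,
\[
\|\zeta\|\le C\exp\left(Cs\frac{\|\zeta\|_V^2}{\|\zeta\|^2}\right)\|e^{sL^\dagger}\zeta\|.
\]
\end{lemma}

\begin{proof}
Put $T=1-A$ and $z(t)=e^{-\chi}e^{tL^\dagger}\zeta$. By Eq.~(\ref{conj}), $\dot z+Tz=F$ with $\|F\|\le C\|z\|_V$. As the solution of a first--order perturbation of a self--adjoint equation, $z$ is continuous in $V$ up to $t=0$. While $z\neq0$, the quotient $Q=(Tz,z)/\|z\|^2\ge1$ satisfies
\[
\dot Q=\frac{2\big(F-(T-Q)z,\,(T-Q)z\big)}{\|z\|^2}\le\frac{\|F\|^2}{2\|z\|^2}\le CQ.
\]
Hence $\frac d{dt}\ln\|z\|\ge-CQ\ge-CQ(0)$ for $t\le1$. In particular $z$ does not vanish, and integration gives the claim.
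\end{proof}

\section{Accuracy of the Closure}
\label{accuracy}

The proof of Theorem~\ref{main} separates smooth and rapidly varying errors. The smooth part is small because the closure respects the moment equations. The rest is damped by diffusion at a rate that grows with $n$. This separation is familiar from Galerkin estimates for linear equations with nonsmooth data \cite{Tho}. Here it is carried out for the relative entropy, whose use in polymer kinetics follows Ref.~\cite{JLLO}.

\subsection{The Smooth Part of the Error}

\begin{lemma}\label{weak}
Let $\zeta=(\QE-\Psi)/\mu$ and $1<R<R_0$. For all $t>0$, $n\ge2$ and $0<s\le1$,
\[
\|e^{sL^\dagger}\zeta(t)\|\le e^{C/s}R^{-n}.
\]
\end{lemma}

\begin{proof}
Let $\|g\|=1$ and $\varphi(t')=e^{(s+t-t')L}g$ for $0\le t'\le t$. Put $r=\varphi-\Pi_n\varphi$. Write $\varphi=e^{sL/2}e^{(t-t')L}e^{sL/2}g$. Apply Lemma~\ref{holo} to the two outer factors and the decay of the oscillation to the middle one. Constants do not contribute to $r$, so (A) gives
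\[
\|r\|_{C^2}+\|\partial_{t'}r\|_\infty\le e^{C/s}R^{-n}e^{-\lambda(t-t')}.
\]
The quantity $\int\Psi\varphi$ is independent of $t'$. Since $(\partial_{t'}+L)\varphi=0$, Eq.~(\ref{QE}) gives
\[
\frac d{dt'}\int\QE\,\Pi_n\varphi=-\int\QE(\partial_{t'}+L)r.
\]
The initial moments agree, and therefore
\[
(\zeta(t),e^{sL}g)=\int\QE(t)\,r(t)-\int\Psi_0\,r(0)-\int_0^tdt'\int\QE(\partial_{t'}+L)r.
\]
Here $|Lr|\le C\|r\|_{C^2}/\rho$. The second bound in Eq.~(\ref{apriori}), summed over unit time intervals, completes the proof.
\end{proof}

\subsection{Relative Entropy Balance}

From now on, fix $t_1\in(0,1]$ and consider times $t\ge t_1$. Put
\[
I=\int\QE|\nabla\ell|^2,\qquad r=w-\Pi_nw,\qquad
\eps(t,\delta)=\sup_{[t-\delta,t]}\left(\|r\|_{C^2}+\|\partial_tr\|_\infty\right).
\]
Then $\ell=u-w$ and $\ell+r\in P_n$. By Lemmas~\ref{exist} and \ref{pos}, $H\le C$. By Lemma~\ref{pos} and (A), there is a fixed $R_2>1$ such that $\eps\le CR_2^{-n}$ on every window contained in $[t_1,\infty)$.

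We have
\[
\int\QE\partial_tw=\int e^\ell J(\Psi)=\int\Psi Le^\ell=\int\QE L\ell+I.
\]
Inserting this in $\dot H=\int\ell\,\partial_t\QE-\int\QE\partial_tw$ gives
\begin{equation}\label{Hdot}
\dot H=-I-\int\ell\,\Delta .
\end{equation}

\begin{lemma}\label{damp}
Let $[t-\delta,t]\subset[t_1,\infty)$. Suppose that throughout this window
\begin{equation}\label{gap}
H\le I/\omega+\eta^2,
\end{equation}
with constants $\omega\ge1$ and $\eta\ge0$. Then $H(t)\le C(e^{-\omega\delta/6}+\eps(t,\delta)^2+\eta^2)$.
\end{lemma}

\begin{proof}
Because $\ell+r\in P_n$, we may replace $-\int\ell\Delta$ in Eq.~(\ref{Hdot}) by $\int r\Delta=\int\QE Lr-\int r\,\partial_t\QE$. The corrected entropy $\cE=H+\int(\QE-\Psi)r$ therefore obeys
\begin{align*}
\dot\cE&=-I+\int(\QE-\Psi)(\partial_t+L)r\\
&=-I-\int\QE\,\nabla\ell\cdot\nabla r+\int(\QE-\Psi)\left[\partial_tr+(\kappa x-\nabla w)\cdot\nabla r\right].
\end{align*}
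The second line follows by an integration by parts, which removes the singular force. Pinsker's inequality $\int|\QE-\Psi|\le\sqrt{2H}$ now gives
\[
\dot\cE\le-I/2+H/4+C\eps^2,\qquad H/2-\eps^2\le\cE\le3H/2+\eps^2.
\]
With Eq.~(\ref{gap}), we obtain $\dot\cE\le-\omega\cE/6+C\omega(\eps^2+\eta^2)$. Integrate over the window and use $H(t-\delta)\le C$.
\end{proof}

A small entropy also gives a small pointwise error. Let $y=\|\ell+r\|_\infty$. If $y>4\|r\|_\infty$, then Eq.~(\ref{nik}) shows that $|\ell|\ge y/4$ on a set of $\mu$--measure at least $cn^{-2\gamma}$. Since $H\ge\int\Psi(e^{\ell/2}-1)^2$, this implies $\min(y,1)\le Cn^\gamma\sqrt H$. Consequently,
\begin{equation}\label{sup}
\|\ell\|_\infty\le5\|r\|_\infty+Cn^\gamma\sqrt H
\end{equation}
whenever the right hand side is less than one.

\subsection{Approach to the Kinetic Solution}

We first verify Eq.~(\ref{gap}) without assuming that the error is small. Put
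\[
g=e^{\ell/2}-1,\qquad G=\frac g{g+2}.
\]
Then $|G|\le\min(1,|g|)$ and $|\nabla G|\le2|\nabla g|$. By Lemma~\ref{pos}, $\|g\|\le C$ and $\|g\|_V^2\le C(I+H)$. Moreover, $(\QE-\Psi)G=\Psi g^2$.

Write $G=e^{sL}G+G'$. Then $|G'|\le2$, and $\|G'\|\le C\sqrt s\|g\|_V$ by Eq.~(\ref{semi}). Fix any $R\in(1,R_0)$, and let $\eta_0=e^{C/s}R^{-n}$ be the bound in Lemma~\ref{weak}. For $K\ge1$, split the integral containing $G'$ at $|g|=K$ and use Eq.~(\ref{moser}). This gives
\begin{align*}
c\|g\|^2&\le\eta_0\|g\|+C\int(|g|+g^2)|G'|\,\mu\\
&\le\eta_0\|g\|+CK\sqrt s\,\|g\|\|g\|_V+CK^{-2\sigma}\|g\|_V^2 .
\end{align*}
The choice $K=s^{-1/4}$ yields $\|g\|\le C(\eta_0+s^{\sigma/4}\|g\|_V)$.

Next, $H=\int\Psi(\ell e^\ell-e^\ell+1)\le C\int(g^2+|g|^{2+\sigma})\mu$. Hence, again by Eq.~(\ref{moser}),
\[
H\le C\|g\|\|g\|_V\le Cs^{\sigma/4}(I+H)+Cs^{-\sigma/4}\eta_0^2 .
\]
Take $s=n^{-1/2}$. For large $n$, Eq.~(\ref{gap}) holds with $\omega=cn^{\sigma/8}$ and an exponentially small $\eta$. Lemma~\ref{damp} with $\delta=t_1$ gives $H(t)\le C\exp(-cn^{\sigma/8})$ for $t\ge2t_1$. By Eq.~(\ref{sup}),
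\begin{equation}\label{close}
\|\ell(t)\|_\infty\le1\qquad\text{for }t\ge2t_1,\ n\ge n_0,
\end{equation}
where $n_0$ does not depend on $\Psi_0$.

\subsection{Determination of the Rate}

In the range (\ref{close}), the quantities $H$, $\|\ell\|^2$ and $\|\zeta\|^2$ are comparable, because $\zeta=f(e^\ell-1)$. Also, $\|\zeta\|_V^2\le C(I+H)$.

Let $\omega=n^{4/3}$. At a given time, either $I\ge\omega H$ or $\|\zeta\|_V^2\le C\omega\|\zeta\|^2$. In the second case, apply Lemmas~\ref{logc} and \ref{weak} with $s=n^{-2/3}$. For any $R'<R_0$, they give
\[
\sqrt H\le C\exp(Cn^{2/3})R'^{-n}.
\]
In both cases, for every $R<R_0$ and all sufficiently large $n$,
\begin{equation}\label{gap2}
H\le n^{-4/3}I+R^{-2n}\qquad\text{for }t\ge2t_1.
\end{equation}
The damping factor in Lemma~\ref{damp} now decays faster than any exponential in $n$. For windows $[t-\delta,t]\subset[2t_1,\infty)$, that lemma and Eq.~(\ref{sup}) give
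\begin{equation}\label{quasi}
\|\ell(t)\|_\infty\le Cn^\gamma\left(\eps(t,\delta)+R^{-n}\right),\qquad n\ge n_0(t_1,\delta,R).
\end{equation}

\emph{Proof of Theorem~\ref{main}(a).} Take $t_1=\delta=\min(1,t_0/3)$, and insert $\eps\le CR_2^{-n}$ in Eq.~(\ref{quasi}). The error of the stress is at most $C\|\ell\|_\infty$, since $\mu|\nabla U|$ is integrable. A slightly smaller radius absorbs the prefactors. \qed

\emph{Proof of Theorem~\ref{main}(b).} Here the constants may depend on $t$ and $\Psi_0$. Let $1<R<R'<R(t)$. The function $f(t)$ has no zero in the compact set $\bar E_{R'}$. By continuity in time, $|f|\ge c$ there on $[t-2\delta,t]$ for some $\delta>0$. As $E_{R'}$ is convex, $w$ and $\partial_tw$ are holomorphic and bounded in it on this interval. By (A), $\eps(t,2\delta)\le CR^{-n}$. Equation (\ref{quasi}) then gives, for large $n$,
\begin{equation}\label{window}
\|\ell(t')\|_\infty\le Cn^\gamma R^{-n},\qquad t-\delta\le t'\le t.
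\end{equation}
Together with $H\le C\|\ell\|_\infty^2$, this proves the two inequalities.

Suppose now that $R(t)<R_0$ and $\limsup H(t)^{1/(2n)}<1/R(t)$. Since $u\in P_n$, we have $\|w-\Pi_nw\|\le\|\ell\|\le C\sqrt H$. By (B), $w(t)$ extends holomorphically to some $E_R$ with $R(t)<R<R_0$. The identity theorem gives $\Psi(t)/\Peq=e^{w(t)}$ in $E_R$. This function has no zeros, contrary to Eq.~(\ref{Rt}). \qed

\subsection{The Dynamic Variance as a Measure of the Error}

\emph{Proof of Theorem~\ref{main}(c).} Take $2t_1\le t_0-\delta$. In the range (\ref{close}), we have $|\int\ell\Delta|\le CD_n\sqrt H$ on the window. Equations (\ref{Hdot}) and (\ref{gap2}) give, with $\omega=n^{4/3}$,
\[
\dot H\le-\omega H/2+\omega R^{-2n}+CD_n^2/\omega .
\]
Hence $H(t)\le Ce^{-\omega\delta/2}+2R^{-2n}+CD_n^2/\omega^2$. Applying this with a slightly larger $R$ proves Eq.~(\ref{apost}).

For the upper bound on $D_n$, note that $\partial_tu$ is the orthogonal projection of $J(\QE)/\QE$ onto $P_n$ in $L^2(\QE)$. The norm of $\Delta/\QE$ in this space is therefore at most that of
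\[
\frac{J(\QE)}{\QE}-\Pi_n\partial_tw
=\nabla^2\ell+(\nabla\ell+2\nabla w-\nabla U-\kappa x)\cdot\nabla\ell+\partial_tr .
\]
Let $R<R(t)$, and choose $\delta$ as in Eq.~(\ref{window}). Markov's inequality for $\ell+r$ gives $\|\ell\|_{C^2}\le Cn^{\gamma+4}R^{-n}$ on the window. Since $\mu/\rho^2$ is integrable for $k>1$, it follows that $D_n(t,\delta)\le Cn^{\gamma+4}R^{-n}$.

If $R(t)<R_0$, the matching lower bound follows from part (b) and from Eq.~(\ref{apost}) with $R\in(R(t),R_0)$. \qed

Ref.~\cite{IKO} monitors a single additional moment of $\Delta$. Part (c) concerns the full weighted norm, and makes no claim about one moment alone.

\section{Illustration}
\label{illustration}

We first consider the FENE spring.

\emph{Proof of Theorem~\ref{fene}.} Fix $t>0$ and $\Psi_0$, on which the constants may depend. Since $a=\kappa x$ is linear, Eq.~(\ref{rec}) reduces to
\[
\nu_m(g)\le\frac Cm\nu_{m-2}(g)+\frac C{m^2}\nu_{m-2}(L^\dagger g).
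\]
Fix $N\ge2$. By Eqs.~(\ref{semi}) and (\ref{L2}), $\|(L^\dagger)^jf(t)\|_V\le(C_2N)^{j+1}$ for $j\le N/2$. For $m=N,N-2,\ldots$ down to $0$ or $1$, put
\[
y_m=\max_{0\le j\le(N-m)/2}(C_2N)^{-j-1}\,\nu_m\big((L^\dagger)^jf(t)\big).
\]
The recursion gives $y_m\le CNm^{-2}y_{m-2}$ for $m\ge2$, and the last $y_m$ is at most one. Since $(N!!)^2\ge N!$, we obtain $\nu_N(f(t))\le C^NN^{-N/2}$. Summing the polynomial expansion in $E_R$, with $R=2|z|+2$, yields
\[
|f(t,z)|\le Ce^{C|z|^2},\qquad z\in\mathbb{C}^d .
\]

Suppose that $R(t)=\infty$. Then $f(t)=e^{w(t)}$ with an entire function $w(t)$ whose real part grows at most quadratically. By the Borel--Carath\'eodory inequality on complex lines, $w(t)$ is a polynomial of degree at most two.

Write $\kappa=S+\Omega$, with $S$ symmetric and $\Omega$ antisymmetric. The boundary condition (\ref{robin}) reads $x\cdot\nabla w=x\cdot Sx$ on $\partial B$. It forces $w(t)=\frac12x\cdot Sx+{\rm const}$. Equation (\ref{FP}) then gives, at time $t$,
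\[
\partial_tf=-fq,\qquad q=Sx\cdot\Omega x.
\]
But $\partial_tf$ also satisfies Eq.~(\ref{robin}), so $x\cdot\nabla q=2q$ vanishes on $\partial B$. Hence $q\equiv0$, which is equivalent to $S\Omega=\Omega S$, that is, to $\kappa\kappa^{\rm T}=\kappa^{\rm T}\kappa$. It also follows that $f(t)$ is stationary.

By Lemma~\ref{logc}, the semigroup is injective on $V$. Thus $f(t')=f(t)$ for $0<t'\le t$, and by continuity in $L^1$ also for $t'=0$. This is the exceptional case. Conversely, the same computation shows that the exceptional state is stationary. It is canonical for $n\ge2$, so the closure is exact. In every other case $R(t)<\infty=R_0$, and Theorem~\ref{main}(b) applies. \qed

The theorem distinguishes elongation from shear. By the last statement of Lemma~\ref{pos} and duality, $f(t)$ converges in $L^1(\mu)$ to a unique steady state. By Eq.~(\ref{L2}) and Lemma~\ref{holo}, the convergence is locally uniform in $\mathbb{C}^d$. Hurwitz's theorem shows that $R(t)$ tends to the radius of that steady state. In a potential flow this radius is infinite, so $1/R(t)$ tends to zero at late times. In simple shear, $\kappa$ does not commute with its transpose and the limiting radius is finite. The convergence then remains geometric, and no faster, even in the steady state.

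The second example is the one--dimensional tangent force used in Ref.~\cite{IKO}, with $U=-b_1\ln\cos(\pi x/2)$. It has the form (\ref{U}) with
\[
k=b_1,\qquad W=-b_1\ln\frac{\cos(\pi x/2)}{1-x^2},\qquad R_0=3+2\sqrt2,
\]
since the nearest singularities of $W$ are at $x=\pm3$. For even initial data, uniqueness implies that the odd multipliers vanish. The closure with the first $m$ even moments is then our closure of degree $n=2m$. Its stress error is at most $R_\ast^{-2m}$ for $t\ge t_0$ and large $m$, at every flow strength. This proves the fast convergence observed in Ref.~\cite{IKO}. For this force, we have identified the exact rate only when $R(t)<R_0$.

Part (a) of Theorem~\ref{main} also extends to flows that are switched finitely many times, as in start--up followed by cessation. At a switching time, compare the closure with the kinetic solution that starts from the current $\QE$. Part (a) applies to this comparison, because it is uniform in the initial state. The kinetic evolution is linear and preserves order, so it does not increase $\|\ln(\Psi_1/\Psi_2)\|_\infty$ for two solutions. The bounds of successive stages therefore add, and they hold after any fixed positive delay from the latest switch.

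\section{Conclusion}
\label{end}

The maximum entropy closures of finitely extensible dumbbells exist for all times and converge geometrically to the kinetic solution. The convergence holds for the pointwise relative error and for the stress, for every constant velocity gradient, and uniformly in the initial state and in $t\ge t_0>0$. For the FENE spring, the rate of the pointwise error and of the square root of the relative entropy is exactly $1/R(t)$, where $R(t)$ locates the nearest complex zero of $\Psi(t)/\Peq$. For $b>2$, the dynamic variance on short time windows has the same rate.

We have not estimated how $R(t)$ and $n_0$ depend on the flow strength. The observation of Ref.~\cite{IKO} that more moments are needed above the coil--stretch transition is therefore not proved here. The exact rate for chains, for hydrodynamic interaction and for inhomogeneous flows is also left open.

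\end{document}
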